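# A quasiregular Baker domain from an explicit formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicks and Sixsmith constructed a quasiregular map of $\mathbb R^3$ of transcendental type that is the identity in a half-space. From it they obtained a map whose quasi-Fatou set is a single full domain in which the iterates tend to infinity. We give a short proof of both results, valid in every dimension $d\ge2$. The map comes from moving the walls between the beams of a Zorich map by $\pm e^{-t}$ at height $t$. Its Jacobian and its inverse branches are explicit.

## 1. Introduction

A continuous map $f\in W^{1,d}_{\rm loc}$ from a domain in $\mathbb R^d$ to $\mathbb R^d$ is *quasiregular* if $|Df|^d\le K\det Df$ almost everywhere, for some constant $K$. A quasiregular self-map of $\mathbb R^d$ is of *transcendental type* if it has no limit, finite or infinite, at infinity.

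Following Bergweiler and Nicks [2], the *Julia set* $J(f)$ consists of the points $p$ such that $\mathbb R^d\setminus\bigcup_{k\ge1}f^k(V)$ has capacity zero for every neighbourhood $V$ of $p$. Its complement is the *quasi-Fatou set* $QF(f)$. A domain is *full* if its complement has no bounded component. The map $f$ is *locally uniformly quasiregular* in $U$ if each point of $U$ has a neighbourhood on which all iterates of $f$ are quasiregular with a common constant.

### Previous work

The Fatou set of $z+1+e^{-z}$ is a single domain in which the iterates tend to infinity (Fatou [7]). Nicks and Sixsmith proved the three-dimensional analogue.

**Theorem A** ([10, Theorems 4 and 5]). *There is a quasiregular map of $\mathbb R^3$ of transcendental type that equals the identity in a half-space. There is also a quasiregular map $f$ of $\mathbb R^3$ of transcendental type such that $QF(f)$ is a single full domain, in which $f^k\to\infty$ locally uniformly and $f$ is locally uniformly quasiregular.*

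The proof occupies Sections 4–7 of [10]. It interpolates across a slab between the identity and $\mathrm{Id}+Z$, where $Z$ is a Zorich map [13]. For this it proves a bi-Lipschitz extension theorem for star domains, and applies it to the faces and then the interiors of five cuboids with specially chosen polyhedral images. The dynamical part uses a covering lemma for maps without asymptotic values, and results on the fast escaping set and on hollow quasi-Fatou components.

I know of no other proof. The construction is used in [3, 8, 12], and the authors of [3] and [8] restrict to dimension three in order to use it. Related interpolations, between power maps of different degrees, are due to Drasin and Sastry [5] and to Burkart, Fletcher and Nicks [4].

### What is new

**Theorem 1.** *Let $d\ge2$. The map $g:\mathbb R^d\to\mathbb R^d$ defined by (2) and (3) below is quasiregular, is of transcendental type, and equals the identity in a half-space. The map*
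$$f=g-(0,\dots,0,2d+3)$$
*has the following properties.*

1. *$QF(f)$ is a single full domain $U$, and $f(U)\subset U$.*
2. *In $U$, the iterates tend locally uniformly to infinity and $f$ is locally uniformly quasiregular.*
3. *$\bigcup_{k\ge1}f^k(V)=\mathbb R^d$ for every open set $V$ that meets $J(f)$.*

The case $d=3$ contains Theorem A. The proof needs no extension theorem, covering lemma or fast escaping set. It uses only the following standard facts.

* Compositions of quasiregular maps are quasiregular, and non-constant quasiregular maps are open [11, Theorems II.6.8 and I.4.1].
* A set containing a ball does not have capacity zero.
* If a closed set $X\subset\mathbb R^d$ has a bounded component, then some bounded open set $V$ meets $X$ and satisfies $\partial V\cap X=\emptyset$. This holds because components and quasi-components coincide in compact Hausdorff spaces [6, Theorem 6.1.23].

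I take from [10] the pyramid-shaped version of the Zorich map and the idea of translating $g$ downwards. Contracting inverse branches are a standard tool in exponential dynamics, and were used for Zorich maps by Bergweiler [1].

The other main result of [10] bounds the rate of escape in a full periodic domain. Its original proof is already short. Section 4 gives a direct version of that argument, so that both main results are proved here.

## 2. The map $g$

Put $n=d-1$. Write points as $(x,t)\in\mathbb R^n\times\mathbb R$, and call $t$ the *height*. Let
$$P=\{t\ge0\},\qquad H=\{t\le0\}.$$
Given $m\in\mathbb Z^n$, write $\varepsilon_j=(-1)^{m_j}$ and $\varepsilon=\varepsilon_1\cdots\varepsilon_n$.

### The idea

On the beam $\max_j|x_j-2m_j|\le1$, the Zorich map of [10] has horizontal components $\varepsilon_je^t(x_j-2m_j)$. Add $2m_j$ to these, so that the axis of each beam stays in place. This creates a jump of size $2$ across each wall. But the slopes on the two sides are $e^t$ and $-e^t$, so moving the wall by $e^{-t}$ removes the jump. At height $0$, the beams with an odd index have then closed up, and on the others the horizontal components equal $x_j$.

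### Definition

Define the *beams*
$$B_m=\{(x,t)\in P:\ |x_j-2m_j|\le1+\varepsilon_je^{-t}\text{ for all }j\},\qquad m\in\mathbb Z^n. \tag{1}$$
They tile $P$. They are separated by the *walls*
$$\{(x,t)\in P:\ x_j=2k+1+(-1)^ke^{-t}\},\qquad 1\le j\le n,\quad k\in\mathbb Z.$$
On $B_m$ put $g(x,t)=(y,u)$, where
$$\boxed{\ y_j=2m_j+\varepsilon_je^t(x_j-2m_j),\qquad u=\varepsilon\min_j\bigl(e^t+\varepsilon_j-e^t|x_j-2m_j|\bigr).\ } \tag{2}$$
Thus $u$ is $\varepsilon e^t$ times the horizontal distance to the nearest wall. On $H$ put
$$g(x,t)=\bigl(x,\ t+\max\{1+t,0\}\,\mu(x)\bigr),\qquad \mu(x)=\min_j\operatorname{dist}(x_j,4\mathbb Z+2). \tag{3}$$
The function $\mu$ is $1$-Lipschitz and takes values in $[0,2]$. The map $g$ is the identity for $t\le-1$.

### The formulas agree

Suppose a point with $t>0$ lies in two beams $B_m$ and $B_{m'}$. It lies on a wall, so both formulas give $u=0$. If $m_j=m_j'$, the two formulas for $y_j$ are identical. Otherwise $\{m_j,m_j'\}=\{k,k+1\}$ and $x_j=2k+1+(-1)^ke^{-t}$ for some $k$, and both formulas give
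$$y_j=2k+1+(-1)^ke^t.$$

Now let $(x,0)\in B_m$. By (1), $x_j=2m_j$ if $m_j$ is odd, and $|x_j-2m_j|\le2$ if $m_j$ is even. Hence (2) gives $(x,\mu(x))$, as does (3).

So $g$ is well defined and continuous. Each formula is locally Lipschitz, and the walls and $\partial P$ cut any line segment into finitely many pieces. Therefore $g$ is locally Lipschitz.

### Quasiregularity

On $B_m$ we have $g=A\circ S\circ\Phi$, where
$$\begin{aligned}
\Phi(x,t)&=e^t(x-2m,\,1),\\
S(\xi,\tau)&=\bigl(\xi,\ \tau-\max_j(|\xi_j|-\varepsilon_j)\bigr),\\
A(\xi,\tau)&=(2m_1+\varepsilon_1\xi_1,\ \dots,\ 2m_n+\varepsilon_n\xi_n,\ \varepsilon\tau).
\end{aligned}$$
The map $A$ is an isometry with determinant $\varepsilon^2=1$. The shear $S$ has $\det DS=1$ and $|DS|\le2$ almost everywhere. Finally,
$$D\Phi=e^t\begin{pmatrix}I&x-2m\\0&1\end{pmatrix},\qquad |x-2m|\le2\sqrt n.$$
Hence, almost everywhere in $P$,
$$\det Dg=e^{dt},\qquad |Dg|\le(2+4\sqrt n)\,e^t.$$
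For $-1<t<0$, formula (3) gives $\det Dg=1+\mu\ge1$ and $|Dg|\le4$ almost everywhere. Thus $g$ is quasiregular, with $K=(2+4\sqrt n)^d$.

### Inverse branches and transcendental type

Given $(y,u)\in\mathbb R^d$ and $m$ with $\varepsilon u\ge0$, the equations (2) are solved by
$$e^t=\tau:=|u|+\max_j\bigl(|y_j-2m_j|-\varepsilon_j\bigr),\qquad x_j=2m_j+\varepsilon_j\frac{y_j-2m_j}{\tau}. \tag{4}$$
If $\tau\ge1$, this point lies in $B_m$, because $|y_j-2m_j|\le\tau+\varepsilon_j$. It is then the unique preimage of $(y,u)$ in $B_m$.

Since $\tau\to\infty$ as $|m|\to\infty$, **every point of $\mathbb R^d$ has an unbounded set of preimages in $P$.** In particular, $g$ is of transcendental type.

## 3. The dynamics of $f$

Let $L=2d+3$ and $f=g-(0,L)$. We use two observations.

**(I)** *Each $p\in P$ is joined to a wall by a horizontal segment of length at most $2$, along which the height of $f$ changes monotonically to $-L$.*

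Take a shortest horizontal segment from $p$ to a wall. Along it, $u$ changes linearly to $0$.

**(II)** *If $f(p)\in P$, then there is a $\frac12$-Lipschitz map $\psi:P\to P$ with $f\circ\psi=\mathrm{Id}$ and $\psi(f(p))=p$.*

By (3), the height of $f$ on $H$ is at most $2-L<-1$. So $p$ lies in a beam $B_m$, and $\varepsilon=1$ because $u\ge L$ at $p$. For $(y,s)\in P$, define $\psi(y,s)$ by (4) with this $m$ and $u=s+L$. Then
$$\tau\ge L-1,\qquad |y_j-2m_j|\le\tau,\qquad |\nabla\tau|\le\sqrt2\ \text{ a.e.}$$
So $\psi$ is a locally Lipschitz inverse branch of $f$ on all of $P$, and $\psi(f(p))=p$. Differentiating (4) gives, almost everywhere,
$$|D\psi|\le\frac1\tau+\frac{|(y-2m,\tau)|}{\tau^2}\,|\nabla\tau|\le\frac{1+\sqrt{2d}}{L-1}\le\frac12.$$
Since $P$ is convex, (II) follows.

Now define
$$U=\bigcup_{k\ge0}f^{-k}(H).$$

### Step 1. The iterates on $U$

We have $f(H)\subset\{t<-1\}\subset H$. So $U$ is the increasing union of the open sets $f^{-k}(\{t<-1\})$, and $f^{-1}(U)=U$.

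Every compact set $Q\subset U$ is therefore mapped into $\{t<-1\}$ by some iterate $f^N$. There $f$ is a translation, so
$$f^{N+k}=f^N-(0,kL)\quad\text{on }Q,\qquad k\ge0.$$
Thus $f^k\to\infty$ locally uniformly in $U$, and $f$ is locally uniformly quasiregular in $U$. Also $\bigcup_kf^k(Q)$ omits a half-space, so $U\subset QF(f)$.

### Step 2. $U$ is connected

Let $U_0$ be the component of $U$ containing $H$. Each wall is connected, meets $H$ and is mapped into $H$, so it lies in $U_0$. If $p\in P$ and $f(p)\in H$, then the segment in (I) is mapped into $H$ and joins $p$ to a wall. Hence $f^{-1}(H)\subset U_0$.

Suppose next that $f(p)\in U_0\setminus H$. Join $f(p)$ to $H$ by a path in $U_0$, stopped when it first reaches $H$. This path lies in $P$. Its image under the map $\psi$ of (II) is a path in $U$ from $p$ to $f^{-1}(H)$, so $p\in U_0$.

Thus $f^{-1}(U_0)\subset U_0$, and so $U=U_0$.

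### Step 3. $U$ is full

Otherwise there is a bounded open set $V\not\subset U$ with $\partial V\subset U$. By Step 1, $f^N(\partial V)\subset H$ for some $N$. Since $f^N$ is open, its height attains its maximum over $\overline V$ on $\partial V$. Hence $f^N(V)\subset H$, so $V\subset U$, a contradiction.

### Step 4. Every point outside $U$ lies in $J(f)$

Fix $w\in\mathbb R^d$, and put
$$E=P\cap\bigcup_{k\ge1}f^{-k}(w),\qquad \delta(p)=\operatorname{dist}(p,E).$$
The set $E$ is non-empty by the end of Section 2. Each map $\psi$ in (II) sends $E$ into $E$, so
$$\delta(p)\le\tfrac12\,\delta(f(p))\qquad\text{whenever }f(p)\in P. \tag{5}$$

For $a\in4\mathbb Z^n$ and $t\ge0$, formula (2) gives $f(a,t)=(a,e^t+1-L)$. Choose $t_*>0$ with $e^{t_*}+1-L=t_*$. All the points $(a,t_*)$ are fixed, so $\delta$ vanishes at them by (5). Consequently $\delta\le C:=t_*+2\sqrt n$ on the hyperplane $\partial P$.

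If $f(p)\in P$, then (I) gives a point $q$ with $|p-q|\le2$ and $f(q)\in\partial P$. Applying (5) to $q$, we obtain
$$\delta(p)\le2+C/2\qquad\text{whenever }f(p)\in P. \tag{6}$$

Now let $p\notin U$. Its whole orbit lies in $P$, so (5) and (6) give
$$\delta(p)\le2^{-k}\delta(f^k(p))\le2^{-k}(2+C/2)\qquad\text{for all }k.$$
Hence $\delta(p)=0$, and $w\in\bigcup_{k\ge1}f^k(V)$ for every neighbourhood $V$ of $p$. Since $w$ was arbitrary, this union is $\mathbb R^d$.

Thus $J(f)=\mathbb R^d\setminus U$, and Theorem 1 is proved. ∎

## 4. The rate of escape

The *inner dilatation* $K_I(F)$ of a quasiregular map $F$ is the least $K\ge1$ such that $\det DF\le K\min_{|h|=1}|DF\,h|^d$ almost everywhere.

**Theorem B** ([10, Theorem 1]). *Let $f:\mathbb R^d\to\mathbb R^d$ be quasiregular of transcendental type, and let $U$ be a full component of $QF(f)$ with $f^\ell(U)\subset U$ for some $\ell\ge1$. Then*
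$$\limsup_{k\to\infty}\frac1k\log^+\log|f^{k\ell}(p)|\le\log K_I(f^\ell),\qquad p\in U.$$

The proof below has the same underlying mechanism as the one in [10]. It replaces a recursion in Vuorinen's modulus metric by one capacity estimate.

Put $F=f^\ell$ and $K=K_I(F)$. For compact $Q\subset U$, let $\operatorname{cap}(U,Q)$ be the infimum of $\int|\nabla v|^d$ over all $v\in C_c^\infty(U)$ with $v\ge1$ on $Q$. We use three textbook facts.

* $\operatorname{cap}(U,Q)$ is finite, is subadditive in $Q$, and does not increase when $U$ is enlarged [9, Chapter 2].
* $\operatorname{cap}(F(U),F(Q))\le K\operatorname{cap}(U,Q)$ [11, §II.10].
* On the $(d-1)$-dimensional sphere $S_r=\{|z|=r\}$, Morrey's inequality gives $(\operatorname{osc}_{S_r}v)^d\le C_d\,r\int_{S_r}|\nabla v|^d$ for smooth $v$.

*Proof.* Since $J(f)\ne\emptyset$ [2, Theorem 1.1] and $U$ is full, the complement of $U$ has an unbounded component $Y$. Fix $R>\max\{|p|,\operatorname{dist}(0,Y)\}$ and a curve $\gamma\subset U$ from $p$ to $F(p)$. The curve
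$$\Gamma=\gamma\cup F(\gamma)\cup\dots\cup F^{k-1}(\gamma)$$
joins $p$ to $F^k(p)$ in $U$.

For $R<r<|F^k(p)|$, the sphere $S_r$ meets both $\Gamma$ and $Y$. So every $v$ admissible for $\operatorname{cap}(U,\Gamma)$ has oscillation at least $1$ on $S_r$. Divide Morrey's inequality by $r$, integrate in $r$, and then use the first two facts:
$$\log\frac{|F^k(p)|}{R}\le C_d\operatorname{cap}(U,\Gamma)\le C_d\operatorname{cap}(U,\gamma)\sum_{j=0}^{k-1}K^j.$$
The right-hand side is $O(kK^k)$, which proves the theorem. ∎
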